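# Total positivity of all orders without continued fractions: Graham–Knuth–Patashnik recurrences and the Eulerian triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that lattice walks whose step weights are Bernstein functions of the position are always counted by a Stieltjes moment sequence, and that this class of weights is optimal. Consequently, the row polynomials of every Graham–Knuth–Patashnik recurrence with nonnegative weights have a totally positive Hankel matrix at every $x\ge0$. This proves Sokal's conjecture for minors of all orders, pointwise in all seven variables and coefficientwise in two of them. For general parameters only order 2 was known. We also prove Brenti's conjecture on the Eulerian triangle for all minors of order $r$ in the rows $n\ge\max(n_0,r^{20})$, where $n_0$ is an absolute constant. It was known for orders at most 3.

## 1. Introduction

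A matrix is *totally positive* (TP) if all its minors are nonnegative. A sequence $(Z_n)_{n\ge0}$ is *Stieltjes* if it is the moment sequence of a positive measure on $[0,\infty)$. By classical theorems of Stieltjes and Gantmakher–Krein, this holds if and only if the Hankel matrix $(Z_{i+j})$ is TP [Pi, Sch]. In particular, pointwise limits of Stieltjes sequences are Stieltjes.

Deb and Sokal [DS] construct continued fractions for a "quadratic family" of polynomials generalizing the Genocchi numbers, following earlier work on a "linear family". A principal aim of this programme is total positivity, since a Stieltjes-type fraction with nonnegative coefficients certifies all Hankel minors at once [PSZ]. But the method is fragile: one additional natural statistic can rule out a Jacobi-type fraction with polynomial coefficients [DS, §4].

Two central problems of the subject have resisted this method. Both concern the Graham–Knuth–Patashnik (GKP) recurrence
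$$T(n,k)=(\alpha n+\beta k+\gamma)\,T(n-1,k)+(\alpha' n+\beta' k+\gamma')\,T(n-1,k-1),\qquad T(0,k)=\delta_{k0}.$$
Write $P_n(x)=\sum_kT(n,k)x^k$.

**Sokal's conjecture** (2014; see [Sa, Conjecture 1.6]). Every minor of $(P_{i+j}(x))$ has nonnegative coefficients in $x,\alpha,\beta,\gamma,\alpha',\beta',\gamma'$.

Minors of order 2 were treated by Liu–Wang [LW] and Chen–Wang–Yang [CWY], and in all seven variables by Salas [Sa]. All orders are known for special families, mostly through continued fractions or production matrices [SS, PSZ]. To my knowledge, even the numerical nonnegativity of all minors of order 3 was open for general parameters.

**Brenti's conjecture** [Br, Conjecture 6.10]. The Eulerian triangle $(A(n,k))_{n,k\ge0}$ is TP. Here $A(n,k)$ counts permutations of $\{1,\dots,n+1\}$ with $k$ descents.

The analogous statement for the reversed Stirling subset triangle was proved in [CDDGS]. Mao [Ma] proved Brenti's conjecture for orders at most 3. He also reports an unverified computer-assisted argument for order 4, and a result of Zhang on one family of initial minors.

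### Results

Call $w:\mathbb N^d\to[0,\infty)$ a *Bernstein function* if it is a pointwise limit of finite sums
$$a+\sum_i a_i\,(1-q_i^{\,k}),\qquad a,a_i\ge0,\quad q_i\in[0,1]^d, \tag{1}$$
in multi-index notation. If $\ell(k)$ is affine with nonnegative coefficients, then $1-e^{-\varepsilon\ell(k)}$ has the form (1). Hence $\ell$ is Bernstein, as are $\log(1+\ell)$, $\ell^\theta$ for $0<\theta<1$, and $(1-q^\ell)/(1-q)$ for $0<q<1$.

Given weights $w_1,\dots,w_d$, let $e_j$ be the unit vectors and put
$$Z_n=\sum_{j_1,\dots,j_n=1}^d\ \prod_{i=1}^n w_{j_i}(e_{j_1}+\dots+e_{j_{i-1}}). \tag{2}$$
This is the total weight of $n$-step walks from the origin, where the step $k\to k+e_j$ has weight $w_j(k)$.

**Theorem 1.** If $w_1,\dots,w_d$ are Bernstein functions, then $(Z_n)$ is Stieltjes.

For $d=1$, where $Z_n$ is a single product, this is due to Bertoin and Yor [BY]. Proposition 4 gives a converse.

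The weights of the GKP recurrence are nonnegative throughout the triangle exactly when
$$\alpha,\quad\alpha+\beta,\quad\alpha',\quad\alpha'+\beta'\ \ge0, \tag{3a}$$
$$\alpha+\gamma,\quad \alpha'+\beta'+\gamma'\ \ge 0. \tag{3b}$$
This cone is larger than the orthant in Sokal's conjecture. It contains, for instance, the Eulerian recurrence.

**Theorem 2.** Fix $x\ge0$ and real parameters satisfying (3a).

1. If (3b) holds, then $(P_n(x))_{n\ge0}$ is the moment sequence of an infinitely divisible law on $[0,\infty)$. All its Hankel minors are nonnegative, and they are all positive unless $P_2(x)=P_1(x)^2$.
2. Every Hankel minor is a polynomial with nonnegative coefficients in $\gamma$ and $\gamma'$.

Call a minor with rows $i_1<\dots<i_r$ and columns $j_1<\dots<j_r$ *admissible* if $j_l\le i_l$ for all $l$. The other minors of a lower-triangular matrix vanish.

**Theorem 3.** There is an absolute constant $n_0$ such that, for every $r$, each admissible minor of the Eulerian triangle of order at most $r$ whose row indices are at least $\max(n_0,r^{20})$ is positive. There is no restriction on the columns.

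**Neither conjecture is proved in full.** Theorem 2 leaves open coefficientwise positivity in $x,\alpha,\beta,\alpha',\beta'$. Theorem 3 reduces Brenti's conjecture at each order to the positivity of finitely many determinants, but does not settle those.

## 2. Bernstein weights

We use Hausdorff's criterion [Sch]. If $C>0$ and
$$\sum_l(-1)^l\binom ml C^{m-l}Z_{n+l}\ge0\qquad\text{for all }m,n\ge0,$$
then $(Z_n)$ is the moment sequence of a positive measure on $[0,C]$.

The idea is to use two different cones. The transfer operator $L$ preserves nonnegativity of *coefficients*, while $C-L$ preserves nonnegativity of *values*.

**Proof of Theorem 1.** Each $Z_n$ is a polynomial in finitely many values of the weights. By closure under limits, we may assume that every $w_j$ has the form (1). Write
$$w_j(k)=C_j-\sum_i a_{ji}\,q_{ji}^{\,k},\qquad C_j,a_{ji}\ge0,$$
and put $C=\sum_jC_j$. If $C=0$, all weights vanish and the claim is trivial.

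Define a linear operator on $\mathbb R[z_1,\dots,z_d]$ by
$$Lz^k=\sum_jw_j(k)\,z^{k+e_j}.$$
Then $Z_n=(L^n1)(\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$. The polynomial $L^n1$ has nonnegative coefficients, so it is nonnegative on $[0,1]^d$.

For every polynomial $F$,
$$\big((C-L)F\big)(z)=\sum_jC_j(1-z_j)\,F(z)+\sum_{j,i}a_{ji}\,z_j\,F(q_{ji}z),$$
where $q_{ji}z$ is the coordinatewise product. Thus $C-L$ preserves nonnegativity on $[0,1]^d$. It follows that
$$\big((C-L)^mL^n1\big)(\mathbf 1)\ge0\qquad\text{for all }m,n\ge0,$$
which is Hausdorff's criterion. ∎

To apply this to the GKP recurrence, let the position $(i,j)$ correspond to the entry $T(i+j,j)$. Then $P_n(x)=Z_n$ for the weights
$$\begin{aligned}w_1(i,j)&=(\alpha+\gamma)+\alpha i+(\alpha+\beta)j,\\ w_2(i,j)&=x\big[(\alpha'+\beta'+\gamma')+\alpha' i+(\alpha'+\beta')j\big].\end{aligned} \tag{4}$$
Under (3a) and (3b) these are Bernstein, so $(P_n(x))$ is Stieltjes.

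The same conclusion holds if the two affine coefficients of the recurrence are replaced by their $q$-analogues, $0<q<1$. Taking $d>2$ covers recurrences with more terms from the preceding row.

The class of weights cannot be enlarged within subexponential growth.

**Proposition 4.** Let $w:\mathbb N\to[0,\infty)$ satisfy $\limsup w(n)^{1/n}\le1$. Suppose the row polynomials of
$$T(n,k)=w(n-1)\,T(n-1,k)+T(n-1,k-1)$$
form a Stieltjes sequence for every $x>0$. Then $w$ is Bernstein.

*Proof.* The numbers $p_n=x^{-n}P_n(x)=\prod_{i<n}(1+w(i)/x)$ are the moments of a measure $\nu_x$ on $[0,\infty)$. Hence $x(p_{n+2}-2p_{n+1}+p_n)$ are the moments of $x(y-1)^2\,d\nu_x(y)$.

Letting $x\to\infty$ shows that $w(n+1)-w(n)=\int y^n\,d\nu(y)$ for some positive measure $\nu$ on $[0,\infty)$. The growth condition confines $\nu$ to $[0,1]$. Therefore
$$w(n)=w(0)+\int(1+y+\dots+y^{n-1})\,d\nu(y),$$
which is a limit of sums (1). ∎

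In particular, every nonnegative polynomial weight $w$ of degree at least 2 fails in this recurrence. Positivity is thus universal for linear weights, whereas quadratic weights need special structure, such as the continued fractions of [DS].

## 3. Affine weights: proof of Theorem 2

We treat arbitrary affine weights
$$w_j(k)=c_j+\sum_lM_{jl}k_l,$$
with $M_{jl}\ge0$ fixed and the $c_j$ regarded as variables.

**Lemma 5.** There are positive measures $\nu_1,\dots,\nu_d$ on $[0,\infty)$, depending only on $M$, such that
$$\sum_nZ_n\frac{t^n}{n!}=\exp\Big(\sum_lc_lK_l(t)\Big),\qquad K_l(t)=\sum_{n\ge1}\frac{t^n}{n!}\int\xi^{n-1}\,d\nu_l(\xi).$$

*Proof.* The transfer operator is $L=D+\sum_lc_lz_l$, where
$$D=\sum_{j,l}M_{jl}\,z_jz_l\,\partial_{z_l}$$
is a derivation. Since $L(GH)=(DG)H+G\,LH$, we have $e^{tL}G=(e^{tD}G)(e^{tL}1)$ as formal power series. Therefore $F=e^{tL}1$ satisfies
$$\partial_tF=e^{tL}(L1)=F\sum_lc_l\,e^{tD}z_l.$$

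Now $(D^nz_l)(\mathbf 1)$ is the sum (2) for the weights $k\mapsto M_{jl}+\sum_iM_{ji}k_i$. By Theorem 1 it is the $n$th moment of a positive measure $\nu_l$ on $[0,\infty)$. Evaluate at $\mathbf 1$ and integrate in $t$. ∎

The next lemma is the sufficiency part of Zhu's cumulant lifting theorem [Zh]. We include a short proof.

**Lemma 6 (Zhu).** If $(Z_n)$ has the form given in Lemma 5, its Hankel minors have nonnegative coefficients in $c_1,\dots,c_d$.

*Proof.* Let $\mathcal E$ be the linear map on $\mathbb R[X_1,\dots,X_r]$ with $\mathcal E\prod_i X_i^{n_i}=\prod_i Z_{n_i}$. Let $\Delta=\prod_{i<j}(X_j-X_i)$. A Hankel minor of order $r$ equals $\mathcal E(\Delta^2s_\lambda s_\mu)/r!$ for two Schur polynomials $s_\lambda,s_\mu$.

Let $T_i$ translate $X_i$ by $\xi$, and put $\Lambda_\xi=\sum_i(T_i-1)$. By Taylor's formula,
$$\mathcal E\Phi=\Big[\exp\Big(\sum_lc_l\int\xi^{-1}\Lambda_\xi\,d\nu_l(\xi)\Big)\Phi\Big](0),$$
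with the integrand extended continuously to $\xi=0$. It therefore suffices to find a cone of polynomials that contains $\Delta^2s_\lambda s_\mu$, is preserved by every $\Lambda_\xi$ with $\xi>0$, and consists of polynomials nonnegative at $0$.

Let $\mathcal H$ be the span of $\Delta$ and all its partial derivatives. This space is translation invariant. The polynomial $\Lambda_\xi\Delta$ is antisymmetric and has smaller degree than $\Delta$, so it vanishes. Hence $\Lambda_\xi\mathcal H=0$.

Take the cone of finite sums of terms $h^2g$, where $h\in\mathcal H$ and $g$ has nonnegative coefficients. Using $\Lambda_\xi h=0$, we obtain
$$\Lambda_\xi(h^2g)=\sum_i(T_ih)^2\,(T_ig-g)+g\sum_i(T_ih-h)^2.$$
The right side lies in the cone, as required. ∎

**Proof of Theorem 2.** Apply Lemmas 5 and 6 to (4), with $c_1=\alpha+\gamma$ and $c_2=x(\alpha'+\beta'+\gamma')$. These are polynomials in $\gamma,\gamma'$ with nonnegative coefficients, which proves part 2.

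Under (3b), put $\nu=c_1\nu_1+c_2\nu_2$. The infinitely divisible law on $[0,\infty)$ with Laplace transform
$$\exp\Big(-\int\frac{1-e^{-t\xi}}{\xi}\,d\nu(\xi)\Big)$$
has cumulants $\int\xi^{n-1}d\nu$. By Lemma 5 its moments are $P_n(x)$.

If its variance $P_2-P_1^2$ is nonzero, this law has infinite support. The integral of $\Delta^2s_\lambda s_\mu$ against its $r$-fold product is then positive. ∎

**Remark.** On the whole cone (3a)–(3b), the theorem cannot be made coefficientwise in $x$. The parameters $(1,-1,0,0,1,0)$ give $P_n=n!\,(1+x+\dots+x^n)$, and
$$\det(P_{i+j})_{0\le i,j\le2}=4+12x^2-8x^3+12x^4+4x^6.$$

## 4. The Eulerian triangle: proof of Theorem 3

### 4.1. Reduction to solid minors

A minor is *solid* if its rows are consecutive and its columns are consecutive. The following Fekete-type argument is adapted from [Ma].

**Lemma 7.** Suppose that in a lower-triangular matrix all admissible solid minors of order at most $r$ in the rows $\ge N$ are positive. Then all admissible minors of order at most $r$ in those rows are positive.

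*Proof.* Write $[I,J]$ for a minor. Induct on the order, and then on $\max I-\min I+\max J-\min J$.

Suppose $J$ has a gap $b$. Put $p=\min J$, $q=\max J$ and $I'=I-\min I$, where $\pm$ denotes adding or removing an element. The three-term identity [Pi, (1.2)] reads
$$[I,J]\,[I',J+b-p-q]=[I,J+b-p]\,[I',J-q]+[I,J+b-q]\,[I',J-p].$$
The three minors with rows $I'$ are admissible, as is $[I,J+b-q]$. These four are positive by induction. The minor $[I,J+b-p]$ is either positive by induction or inadmissible and zero. Hence $[I,J]>0$.

If $I$ has a gap, use the transposed identity with $J'=J-\max J$. The three smaller minors are again admissible, as is the minor obtained by replacing $\min I$ with the gap. ∎

### 4.2. Tools

For $N\ge2$, the density of a sum of $N$ independent uniform variables on $[0,1]$ is
$$B_N(y)=\frac1{(N-1)!}\sum_{l\ge0}(-1)^l\binom Nl(y-l)_+^{N-1}. \tag{5}$$
It is log-concave and satisfies $B_N(y)=B_N(N-y)$. We use three classical facts.

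- **Laplace:** $A(n,k)=(n+1)!\,B_{n+2}(k+1)$.
- **Frobenius:** $\sum_kA(n,k)z^k=\prod_{i=1}^n(1+\rho_iz)$ with all $\rho_i>0$.
- **Total positivity of B-splines** [dB]: $\det\big(B_N(x_a-j_b)\big)\ge0$ for nondecreasing reals $x_a$ and increasing integers $j_b$.

**Lemma 8.** For $0\le k\le n$,
$$\det\big(A(n,k+b-a)\big)_{0\le a,b<r}\ \ge\ (n+1)^{-\binom r2}A(n,k)^r.$$

*Proof.* By the dual Jacobi–Trudi identity, the determinant is $s_\lambda(\rho)$ with $\lambda=(r^k)$.

Let $\delta(U)>0$ be the leading principal $k\times k$ minor of $U\operatorname{diag}(\rho)U^*$, for $U$ unitary. The highest-weight matrix coefficient of this matrix in the representation $\lambda$ is $\delta(U)^r$. Schur's lemma and Jensen's inequality give
$$\frac{s_\lambda(\rho)}{s_\lambda(1^n)}=\int\delta^r\,dU\ge\Big(\int\delta\,dU\Big)^r=\Big(A(n,k)\Big/\binom nk\Big)^r.$$
Finally, the dimension formula, written with rising factorials, gives
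$$\frac{s_\lambda(1^n)}{\binom nk^r}=\prod_{i<r}\frac{i!\,(n+1)_i}{(k+1)_i\,(n-k+1)_i}\ge\prod_{i<r}\frac{i!}{(n+1)_i}\ge(n+1)^{-\binom r2}.\qquad∎$$

### 4.3. Exponential tilting

Consider the solid minor of order $r$ with upper left entry $(n,k)$, where $0\le k\le n$. Put $m=n+2$ and $t=k+1$, so that $1\le t\le m-1$.

By Lemma 7, it suffices to prove positivity when $m$ is large and
$$r\le m^{1/20}.$$
All estimates below are as $m\to\infty$, uniformly in $t$ and $r$.

Choose $s\in\mathbb R$ so that the probability density $f(y)\propto e^{sy}$ on $[0,1]$ has mean $\mu=t/m$. Its $N$-fold convolution $f_N(y)$ is a positive multiple of $e^{sy}B_N(y)$. Our minor therefore has the same sign as
$$\mathcal D=\det\big(f_{m+a}(t+b)\big)_{0\le a,b<r}.$$

Let $Y$ have density $f$, variance $v$ and characteristic function $\varphi$. If $s<0$, then $Y$ is stochastically dominated by an exponential variable of rate $|s|$. If $s>0$, the same holds for $1-Y$.

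**Lemma 9.** Uniformly in $s$,
$$v\ge\frac1{12+s^2},\qquad E|Y-\mu|^3=O(v^{3/2}),\qquad|\varphi(\xi)|^2\le\frac1{1+v\xi^2/4}.$$

*Proof.* By continuity, assume $s\ne0$. With $\kappa=(s/2)^2/\sinh^2(s/2)$, direct calculation gives
$$v=\frac{1-\kappa}{s^2},\qquad|\varphi(\xi)|^2=\frac{s^2+4\kappa\sin^2(\xi/2)}{s^2+\xi^2}.$$
Since $\kappa\le(1+s^2/12)^{-1}$, the first bound follows. Stochastic domination gives $E|Y-\mu|^3=O(\min(1,|s|^{-3}))$, which proves the second.

The inequality $\sin^{-2}u\ge u^{-2}+1/3$ gives $4\sin^2(\xi/2)\le\xi^2/(1+\xi^2/12)$. Hence
$$1-|\varphi(\xi)|^2\ge\frac{\xi^2}{12+s^2+\xi^2}.$$
Finally, $v\le\min(1/4,s^{-2})$ implies $v(12+s^2)\le4$, which proves the third bound. ∎

We now distinguish three ranges of $s$.

### 4.4. The bulk: $|s|\le m^{1/4}$

Put $\sigma^2=mv$. By Lemma 9, $\sigma^2\ge m^{1/2}/2$ for large $m$. Fourier inversion and Andréief's identity give
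$$\mathcal D=\frac1{r!\,(2\pi)^r}\int_{\mathbb R^r}\prod_{a<b}\big(\varphi(\xi_b)-\varphi(\xi_a)\big)\big(e^{-i\xi_b}-e^{-i\xi_a}\big)\prod_a\varphi(\xi_a)^me^{-it\xi_a}\,d\xi.$$

Since $0\le Y\le1$, we have $|\varphi'(\xi)|\le\mu$ and $|\varphi'(\xi)-i\mu|\le\mu|\xi|$. The factor indexed by $a<b$ is therefore
$$\mu\,(\xi_b-\xi_a)^2\,\theta\theta',$$
where $\theta,\theta'$ have modulus at most 1 and lie within $\max_c|\xi_c|$ of 1.

Substituting $\xi=\eta/\sigma$, we find that $\mathcal D$ is a positive multiple of
$$I=\int\Delta(\eta)^2\,\Theta(\eta)\prod_ag(\eta_a)\,d\eta,\qquad g(u)=\varphi(u/\sigma)^me^{-itu/\sigma},$$
where $|\Theta|\le1$ and $|\Theta-1|\le r^2\max_a|\eta_a|/\sigma$. We compare $I$ with
$$I_0=\int\Delta(\eta)^2e^{-|\eta|^2/2}\,d\eta=(2\pi)^{r/2}\prod_{j=1}^rj!\ \ge1.$$

Let $R=m^{1/10}$. For $|u|\le R$, Taylor's formula and Lemma 9 give
$$g(u)=\exp\big(-u^2/2+O(R^3/\sqrt m)\big).$$
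On the cube $[-R,R]^r$, the integrand of $I$ thus equals that of $I_0$ times
$$1+O\big(r^2R/\sigma+rR^3/\sqrt m\big)=1+o(1).$$

Outside the cube, note that both $|g(u)|$ and $e^{-u^2/2}$ are at most $W(u)=(1+u^2/(4m))^{-m/2}$. Moreover,
$$\Delta(\eta)^2\le\prod_a(1+\eta_a^2)^{r-1},\qquad(1+u^2)^rW(u)\le(4m)^rW(u)^{1/2}.$$
The contribution from outside the cube to either integral is therefore at most
$$\pi^r(4m)^{r^2}W(R)^{1/2}\le\pi^r(4m)^{r^2}e^{-R^2/32}=o(1).$$
Hence $I=(1+o(1))I_0$. Since $\mathcal D$ is real, $\mathcal D>0$.

### 4.5. The left edge: $s<-m^{1/4}$

Here $\mu\le1/|s|$, so $t\le m^{3/4}$. Take $N=m+a$ and $y=t+b\le2m^{3/4}$ in (5). The $l$th term divided by the zeroth has modulus at most $(Ne^{-(N-1)/y})^l$. Consequently
$$B_{m+a}(t+b)=\frac{(t+b)^{m+a-1}}{(m+a-1)!}\Big(1+O\big(e^{-m^{1/4}/3}\big)\Big).$$

After positive row and column factors are removed, the matrix is an entrywise perturbation of the Vandermonde matrix $((t+b)^a)$. Its determinant is
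$$\prod_{j<r}j!+O\big(r\cdot r!\;m^{r^2}e^{-m^{1/4}/3}\big)>0.$$

### 4.6. The right edge: $s>m^{1/4}$

Here $1/m\le1-\mu\le1/s$, so $s\le m$.

For $0\le a<r$, let $S_a$ be a sum of $a$ copies of $Y$, with all $\binom r2$ copies independent. Multilinearity in the rows gives
$$\mathcal D=E\,h(S_0,\dots,S_{r-1}),\qquad h(y)=\det\big(f_m(t+b-y_a)\big)_{0\le a,b<r}.$$
We need three properties of $h$.

**(i) $h(y)\ge0$ whenever $y_0\le\dots\le y_{r-1}$.** The exponential tilt contributes only positive row and column factors. Also $B_m(t+b-y_a)=B_m(m-t+y_a-b)$, so total positivity of B-splines applies.

**(ii) $h$ is bounded by $m^{4r}$ and is $m^{4r}$-Lipschitz in the sup norm.** We have $\sup f=s/(1-e^{-s})\le2m$, and $f$ has total variation at most $4m$ on $\mathbb R$. Thus $f_m$ is bounded by $2m$ and is $8m^2$-Lipschitz. Expanding the determinant gives both claims for large $m$.

**(iii) $h(0,1,\dots,r-1)\ge m^{-2r^2}$.** The density $f_m$ is log-concave, has mean $t$, and is supported on $[0,m]$. Two applications of Jensen's inequality give
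$$\log f_m(t)\ge\int f_m\log f_m\ge-\log m.$$
For integers $j$, the value $f_m(t+j)$ is a fixed multiple of $e^{sj}A(n,k+j)$. Lemma 8 now gives $h(0,\dots,r-1)\ge m^{-r^2}f_m(t)^r\ge m^{-2r^2}$.

Put $\varepsilon=m^{-8r^2}$. Since $f$ is increasing, the event that every copy of $Y$ is at least $1-\varepsilon$ has probability at least $\varepsilon^{\binom r2}\ge m^{-4r^4}$. On this event $|S_a-a|\le r\varepsilon$ for all $a$, so (ii) and (iii) give $h\ge\frac12m^{-2r^2}$.

On the other hand, $S_{a-1}\le a-1$ always. By (i), $h$ can be negative only if $S_a<a-1$ for some $a$. Stochastic domination gives $Ee^{s(1-Y)/2}\le2$, and hence
$$P(a-S_a>1)\le2^ae^{-s/2}.$$

Combining these estimates,
$$\mathcal D\ \ge\ \tfrac12\,m^{-6r^4}-2^rm^{4r}e^{-m^{1/4}/2}.$$
This is positive for large $m$, because $r^4\log m\le m^{1/5}\log m=o(m^{1/4})$.

The three ranges cover all admissible solid minors under consideration. Lemma 7 completes the proof of Theorem 3. ∎
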